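\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\C}{{\mathcal C}}
\newcommand\cop{\operatorname{cop}}
\newcommand\op{\operatorname{op}}
\newcommand\vect{\operatorname{Vec}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Opext{\operatorname{Opext}}
\newcommand\id{\operatorname{id}}
\newcommand{\fde}{\mathbin{\triangleright}}
\newcommand{\fiz}{\mathbin{\triangleleft}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title[Abelian extensions and twisted quantum doubles]{On abelian extensions
and twisted quantum doubles: a direct proof of a theorem of Natale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Natale's theorem that an abelian extension $A$
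attached to an exact factorization of a finite group $\Sigma$ is group
theoretical, and that $D(A)$ is a twisting of $D^{\omega}(\Sigma)$ for the Kac
cocycle $\omega$. We observe that $A$ is a subalgebra of $D^{\omega}(\Sigma)$,
and write down a twist which makes it a subbialgebra. The isomorphism with
$D(A)$ is then read off from the twisted $R$-matrix. No Drinfeld centers, Morita
theory or reconstruction theorems are needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. For a
finite group $\Sigma$ and a normalized 3-cocycle $\omega$ on it,
$\vect^{\Sigma}_{\omega}$ denotes the category of finite dimensional
$\Sigma$-graded spaces with associator $\omega$, and $D^{\omega}(\Sigma)$ the
twisted quantum double of \cite{dpr}. A semisimple Hopf algebra $A$ is
\emph{group theoretical} if $\Rep A$ is monoidally equivalent to the category of
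bimodules, in some $\vect^{\Sigma}_{\omega}$, over a twisted group algebra of a
subgroup of $\Sigma$ \cite{ostrik, ENO}.

Our purpose is to give a short proof of the following result
\cite[Theorem 1.3]{natale}.

\begin{theorem}[Natale]\label{main}
Let $F$ and $G$ be subgroups of a finite group $\Sigma$ with $\Sigma = FG$ and
$F \cap G = 1$. Let $1 \to k^G \to A \to kF \to 1$ be an extension of Hopf
algebras attached to this factorization, and let $\omega$ represent the image of
its class under the map $\Opext(k^G, kF) \to H^3(\Sigma, k^{\times})$ of the Kac
exact sequence.

(i) The Hopf algebra $A$ is group theoretical. More precisely, $\Rep A$ is
monoidally equivalent to the category of $kF$-bimodules in
$\vect^{\Sigma}_{\omega}$.

(ii) There is a twist $\phi \in D^{\omega}(\Sigma) \otimes D^{\omega}(\Sigma)$
such that $D(A) \simeq D^{\omega}(\Sigma)_{\phi}$.
\end{theorem}

In \cite{natale}, part (i) is proved by taking $F$-invariants of bimodules and
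constructing a monoidal structure on this functor. The equivalence is an
instance of \cite[Theorem 3.3.5]{sb}. Part (ii) is deduced from (i) through
three general theorems: the description of $\Rep D^{\omega}(\Sigma)$ as a center
\cite{majid}, the invariance of the center under passage to bimodules
\cite{sb-center}, and the recovery of a twist from a monoidal equivalence
\cite[Theorem 6.1]{et-gel}. Gelaki \cite[Example 4.5]{gelaki} later derived the
first assertion of (i) from the theory of exact sequences of fusion categories
with respect to a module category; that argument does not identify $\omega$.

\bigbreak
We prove (ii) without using (i) or any of these results, in the following
explicit form. Write $a = \pi(a)p(a)$, with $\pi(a) \in F$ and $p(a) \in G$, and
let $e_a u_c$, $a, c \in \Sigma$, be the standard basis of $D^{\omega}(\Sigma)$.

\begin{theorem}\label{explicit}
Let $\omega$ be the representative \eqref{omega} of the Kac class, and put
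\begin{equation}\label{J}
J = \sum_{b \in \Sigma} u_{\pi(b)} \otimes e_b, \qquad \phi = J^{-1}.
\end{equation}
Then $D^{\omega}(\Sigma)_{\phi}$ has trivial associator and is isomorphic to
$D(A)$ as a quasitriangular Hopf algebra.
\end{theorem}

The point is that the formula defining $\omega$ says exactly that $J$
intertwines the comultiplications of $A$ and $D^{\omega}(\Sigma)$. The same
identity shows that $\phi$ removes the associator. The twisted $R$-matrix then
has its first leg in $A$, which gives the map from $D(A)$. In particular, we
never compute $D(A)$ or its modules. See Section \ref{double}.

For part (i), proved in Section \ref{bimod}, we replace the invariants of a
bimodule by the sum of its components of degree in $G$. The monoidal structure
becomes the canonical map, and its coherence is automatic.

\bigbreak
Several ingredients come from earlier work. For split extensions, where
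$\omega = 1$, part (ii) is due to Beggs, Gould and Majid \cite[Section 5]{mbg},
who start from a computation of $D(A)$ and its modules. Up to conventions,
\eqref{J} is their twist; the same expression underlies the monoidal structure in
\cite[Section 4]{natale}. What we add is that it works unchanged for all
cocycles, together with the argument through the $R$-matrix. Lemma
\ref{universal} is the familiar mapping property of the double
\cite{drinfeld, radford}. The functor of Section \ref{bimod} is isomorphic to
Natale's, and is a concrete model of the fiber functor that Ostrik attaches to $G$
\cite[Corollary 3.1]{ostrik}; for $\omega = 1$, compare \cite[6.5.1]{cowtan}. The
characterization of group theoretical Hopf algebras by their doubles
\cite[Theorem 1.2]{natale} is a separate result, which we neither use nor
reprove.

\section{Bicrossed products and the Kac cocycle}\label{prelim}

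The letters $a, b, c, d$ denote elements of $\Sigma$, the letters $x, y, z$
elements of $F$, and $g, h$ elements of $G$. The rule
$gx = (g \fde x)(g \fiz x)$ defines a left action $\fde$ of $G$ on the set $F$
and a right action $\fiz$ of $F$ on the set $G$. Multiplying out
$ab = \pi(a)p(a)\pi(b)p(b)$ gives
\begin{equation}\label{pip}
\pi(ab) = \pi(a)\,(p(a) \fde \pi(b)), \qquad p(ab) = (p(a) \fiz \pi(b))\,p(b).
\end{equation}

\subsection{} An extension $A$ as in Theorem \ref{main} is a bicrossed product
\cite{kac, masuoka}. This means that it has a basis $\delta_g u_x$, where the
$\delta_g$ are orthogonal idempotents with sum $1 = u_1$, and
\begin{gather}
\label{A-prod} \delta_g u_x = u_x \delta_{g \fiz x}, \qquad
\delta_g u_x u_y = \sigma_g(x, y)\, \delta_g u_{xy}, \\
\label{A-coprod} \Delta_A(\delta_g) = \sum_{s, t \in G,\ st = g} \delta_s \otimes \delta_t,
\qquad
\Delta_A(u_x) = \sum_{g, h} \tau_x(g, h)\, \delta_g u_{h \fde x} \otimes \delta_h u_x.
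\end{gather}
The counit takes the value $1$ on the elements $\delta_1 u_x$ and vanishes on the
rest of the basis. The scalars $\sigma_g(x, y)$ and $\tau_x(g, h)$ are nonzero,
and they equal $1$ whenever one of their three arguments is $1$.

As in \cite{natale}, $\Rep A$ consists of the finite dimensional right modules.
By \eqref{A-prod}, such a module is a $G$-graded space $V = \bigoplus V\delta_g$,
with degree written $|v|$, together with operators $u_x$ such that $u_1 = \id$
and
\begin{equation}\label{module}
|v u_x| = |v| \fiz x, \qquad (v u_x) u_y = \sigma_{|v|}(x, y)\, v u_{xy}.
\end{equation}
By \eqref{A-coprod}, on a tensor product we have
\begin{equation}\label{tensor}
|v \otimes w| = |v||w|, \qquad
(v \otimes w) u_x = \tau_x(|v|, |w|)\; v u_{|w| \fde x} \otimes w u_x.
\end{equation}

\subsection{} The image of the extension in the Kac sequence is the class of
\begin{equation}\label{omega}
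\omega(a, b, c) = \tau_{\pi(c)}\bigl(p(a) \fiz \pi(b), p(b)\bigr)\;
\sigma_{p(a)}\bigl(\pi(b), p(b) \fde \pi(c)\bigr);
\end{equation}
see \cite[6.4]{sb} and \cite[3.2]{natale}. We fix this representative. There is
no loss in doing so, since cohomologous cocycles give equivalent categories
$\vect^{\Sigma}_{\omega}$ and twist equivalent algebras $D^{\omega}(\Sigma)$.

The function $\omega$ is normalized and depends on $c$ only through $\pi(c)$. The
normalization of $\sigma$ and $\tau$ also gives
\begin{gather}
\label{vanish} \omega(x, b, c) = 1 = \omega(a, b, g), \\
\label{restrict} \omega(a, x, y) = \sigma_{p(a)}(x, y), \qquad
\omega(g, h, x) = \tau_x(g, h).
\end{gather}

\begin{lemma}\label{key}
Let $v$ and $w$ be vectors of degrees $p(a)$ and $p(b)$ in right $A$-modules.
Then $v u_{\pi(b)} \otimes w$ has degree $p(ab)$, and
$$(v u_{\pi(b)} \otimes w)\, u_{\pi(c)}
= \omega(a, b, c)\; v u_{\pi(bc)} \otimes w u_{\pi(c)}.$$
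\end{lemma}

\begin{proof}
The degree is given by \eqref{pip}. Applying \eqref{tensor} produces the first
factor of \eqref{omega}. Combining $u_{\pi(b)}$ and $u_{p(b) \fde \pi(c)}$ into
$u_{\pi(bc)}$ by \eqref{module} produces the second.
\end{proof}

\begin{obs}
The lemma shows directly that $\omega$ is a cocycle, so \cite{sb} is needed only
to name its class. Take nonzero $v, w, w' \in A$ of degrees $p(a), p(b), p(c)$,
and apply $u_{\pi(d)}$ to both sides of
$$(v u_{\pi(b)} \otimes w) u_{\pi(c)} \otimes w'
= \omega(a, b, c)\; v u_{\pi(bc)} \otimes (w u_{\pi(c)} \otimes w').$$
Using the lemma twice on each side, we obtain the nonzero vector
$v u_{\pi(bcd)} \otimes w u_{\pi(cd)} \otimes w' u_{\pi(d)}$ with coefficient
$\omega(ab, c, d)\,\omega(a, b, cd)$ on the left and
$\omega(a, b, c)\,\omega(a, bc, d)\,\omega(b, c, d)$ on the right.
\end{obs}

\section{An equivalence with a category of bimodules}\label{bimod}

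\subsection{} We write $\|m\|$ for the degree of a homogeneous vector in
$\vect^{\Sigma}_{\omega}$. The associativity constraint is
$(l \otimes m) \otimes n \mapsto \omega(\|l\|, \|m\|, \|n\|)\, l \otimes (m \otimes n)$.
By \eqref{vanish}, $kF$ is an algebra in this category. Let $\C$ be its category
of bimodules.

Again by \eqref{vanish}, an object of $\C$ is a $\Sigma$-graded space $M$ with an
ordinary left $F$-action and linear maps $m \mapsto mx$ commuting with it, such
that $\|xmy\| = x\|m\|y$ and
\begin{equation}\label{right}
m1 = m, \qquad (mx)y = \omega(\|m\|, x, y)\, m(xy).
\end{equation}
The product $M \otimes_F N$ is the quotient of $M \otimes N$ by the relations
$mx \otimes n = \omega(\|m\|, x, \|n\|)\, m \otimes xn$, with actions
$$x(m \otimes n) = xm \otimes n, \qquad
(m \otimes n)x = \omega(\|m\|, \|n\|, x)\, m \otimes nx.$$

\subsection{} For $M \in \C$, put $M_G = \bigoplus_{g \in G} M_g$. Since
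$M_{gx} = (g \fde x) M_{g \fiz x}$, there are unique maps
$u_x \colon M_g \to M_{g \fiz x}$ with
\begin{equation}\label{def-u}
mx = (g \fde x)(m u_x), \qquad m \in M_g.
\end{equation}

\begin{prop}\label{equiv}
The functor $M \mapsto M_G$, with the canonical maps
$M_G \otimes N_G \to (M \otimes_F N)_G$, is a monoidal equivalence
$\C \to \Rep A$.
\end{prop}

\begin{proof}
Let $M$ be a left $kF$-module in $\vect^{\Sigma}_{\omega}$. As $x$ maps $M_g$
bijectively onto $M_{xg}$, the action $kF \otimes M_G \to M$ is an isomorphism.
Thus $M \mapsto M_G$ is an equivalence from left modules to $G$-graded spaces.
It also follows that \eqref{def-u} is a bijection between families of maps
$M_a \to M_{ax}$ commuting with the left action and arbitrary families of maps
$u_x \colon M_g \to M_{g \fiz x}$. For $m \in M_g$,
$$(mx)y = (g \fde xy)\bigl((m u_x) u_y\bigr), \qquad
m(xy) = (g \fde xy)(m u_{xy}).$$
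Since $\omega(zg, x, y) = \sigma_g(x, y)$, condition \eqref{right} holds on $M$
if and only if $u_1 = \id$ and \eqref{module} holds on $M_G$. By \eqref{def-u}, a
map of left modules commutes with the right action if and only if its
restriction commutes with the $u_x$. So the functor is an equivalence
$\C \to \Rep A$.

Because $N$ is the free left module on $N_G$, the canonical map
$M \otimes N_G \to M \otimes_F N$ is bijective. Keeping the degrees in $G$, we see
that $M_G \otimes N_G \to (M \otimes_F N)_G$ is bijective. For $m \in M_g$ and
$n \in N_h$, equations \eqref{vanish}, \eqref{restrict} and \eqref{def-u} give,
in $M \otimes_F N$,
\begin{align*}
(m \otimes n)x &= \tau_x(g, h)\; m \otimes (h \fde x)(n u_x)
= \tau_x(g, h)\; m(h \fde x) \otimes n u_x \\
&= \tau_x(g, h)\; (gh \fde x)\,(m u_{h \fde x} \otimes n u_x).
\end{align*}
Comparison with \eqref{tensor} shows that the canonical map is $A$-linear. It
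respects associativity because $\omega = 1$ on $G \times G \times G$. It respects
units because $(kF)_G = k1$ is the trivial $A$-module.
\end{proof}

\section{The Drinfeld double as a twisting}\label{double}

\subsection{} We recall the quasitriangular quasi-Hopf algebra
$H = D^{\omega}(\Sigma)$ from \cite{dpr}; see also \cite[XV.5]{kassel}. Put
$a^c = c^{-1}ac$. The algebra $H$ has a basis $e_a u_c$, where the $e_a$ are
orthogonal idempotents with sum $1 = u_1$, the $u_c$ are invertible, and
\begin{gather*}
e_a u_c = u_c e_{a^c}, \qquad
e_a u_b u_c = \frac{\omega(a, b, c)\,\omega(b, c, a^{bc})}{\omega(b, a^b, c)}\; e_a u_{bc}, \\
\Delta(e_c) = \sum_{ab = c} e_a \otimes e_b, \qquad
\Delta(u_c) = \sum_{a, b}
\frac{\omega(a, b, c)\,\omega(c, a^c, b^c)}{\omega(a, c, b^c)}\; e_a u_c \otimes e_b u_c.
\end{gather*}
The counit $\varepsilon$ is $1$ on the elements $e_1 u_c$ and vanishes on the rest
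of the basis. The associator and the $R$-matrix are
$$\Phi = \sum_{a, b, c} \omega(a, b, c)^{-1}\, e_a \otimes e_b \otimes e_c, \qquad
R = \sum_a e_a \otimes u_a.$$

A twist is an invertible $\phi \in H \otimes H$ with
$(\varepsilon \otimes \id)\phi = (\id \otimes \varepsilon)\phi = 1$. It defines a
quasitriangular quasi-Hopf algebra $H_{\phi}$ on the same algebra, with the same
counit and with
\begin{gather*}
\Delta_{\phi} = \phi\, \Delta(\,\cdot\,)\, \phi^{-1}, \qquad
R_{\phi} = \phi_{21} R\, \phi^{-1}, \\
\Phi_{\phi} = (1 \otimes \phi)\,(\id \otimes \Delta)(\phi)\; \Phi\;
(\Delta \otimes \id)(\phi^{-1})\,(\phi^{-1} \otimes 1);
\end{gather*}
see \cite{drinfeld-qh} or \cite[XV.3]{kassel}. The element $J$ of \eqref{J} is
invertible because the $u_{\pi(b)}$ are, and it satisfies the counit conditions.
From now on $\phi = J^{-1}$.

\subsection{} For elements $x$ of $F$, condition \eqref{vanish} reduces the
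formulas for $H$ to
\begin{equation}\label{H-F}
e_a u_x u_c = \omega(a, x, c)\, e_a u_{xc}, \qquad
\Delta(u_x) = \sum_{a, b} \frac{\omega(a, b, x)}{\omega(a, x, b^x)}\;
e_a u_x \otimes e_b u_x.
\end{equation}
In particular, $e_a u_x u_y = \sigma_{p(a)}(x, y)\, e_a u_{xy}$. Also
$p(a^x) = p(a) \fiz x$. Hence the elements $u_x$ and
$$\delta_g := \sum_{p(a) = g} e_a$$
of $H$ satisfy \eqref{A-prod}. The products $\delta_g u_x$ are linearly
independent, so we may \emph{regard $A$ as a subalgebra of $H$}. The two counits
agree on $A$.

\begin{prop}\label{twist}
We have $\Phi_{\phi} = 1$ and $\Delta_{\phi}|_A = \Delta_A$. Thus $H_{\phi}$ is a
quasitriangular bialgebra containing $A$ as a subbialgebra. Moreover,
\begin{equation}\label{R}
R_{\phi} = \sum_{g, x} \delta_g u_x \otimes u_g f_x, \qquad \text{where }
f_x = \sum_{\pi(b) = x} e_b.
\end{equation}
\end{prop}

\begin{proof}
We have $(e_a u_x \otimes e_b u_x) J = e_a u_x u_{\pi(b^x)} \otimes e_b u_x$.
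Since $x\pi(b^x) = \pi(bx)$, the first formula in \eqref{H-F} gives
$e_a u_x u_{\pi(b^x)} = \omega(a, x, b^x)\, e_a u_{\pi(bx)}$. This scalar cancels
the denominator in $\Delta(u_x)$, and therefore
\begin{equation}\label{star}
\Delta(u_x)\, J = \sum_{a, b} \omega(a, b, x)\; e_a u_{\pi(bx)} \otimes e_b u_x.
\end{equation}

\emph{The comultiplication.} In the right $A$-module $H$, the vector $e_a$ has
degree $p(a)$. Apply Lemma \ref{key} to each term of
$J = \sum_{a, b} e_a u_{\pi(b)} \otimes e_b$. It shows that $J \Delta_A(u_x)$ is
the right side of \eqref{star}, and that
$$J \Delta_A(\delta_g) = \sum_{p(ab) = g} e_a u_{\pi(b)} \otimes e_b
= \Delta(\delta_g)\, J.$$
So $J^{-1} \Delta(\,\cdot\,) J$ and $\Delta_A$ agree on generators of $A$.

\emph{The associator.} By \eqref{star} with $x = \pi(c)$,
\begin{align*}
\Phi\, (\Delta \otimes \id)(J)\,(J \otimes 1)
&= \Phi \sum_c \Delta(u_{\pi(c)}) J \otimes e_c \\
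&= \sum_{b, c} u_{\pi(bc)} \otimes e_b u_{\pi(c)} \otimes e_c
= (\id \otimes \Delta)(J)\,(1 \otimes J).
\end{align*}
This says that $\Phi_{\phi} = 1$.

\emph{The $R$-matrix.} By \eqref{vanish} and \eqref{H-F},
$u_a = u_{\pi(a)} u_{p(a)}$. Hence $R = J_{21} \sum_g \delta_g \otimes u_g$. As
$J = \sum_x u_x \otimes f_x$, the product $R_{\phi} = J_{21}^{-1} R J$ equals
\eqref{R}.
\end{proof}

\subsection{} The double $D(A)$ is the coalgebra $A^{*\cop} \otimes A$. It contains
$A^*$ and $A$ as subalgebras, with $\lambda \otimes r = \lambda r$ and, in Sweedler
notation,
\begin{equation}\label{cross}
r \lambda = \lambda\bigl(S^{-1}(r_3) - r_1\bigr)\, r_2, \qquad
r \in A,\ \lambda \in A^*,
\end{equation}
where the dash marks the argument of a linear form. Its $R$-matrix is the
canonical element of $A \otimes A^*$ \cite[IX.4]{kassel}. We include the proof of
the following standard fact.

\begin{lemma}\label{universal}
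Let $(K, Q)$ be a quasitriangular bialgebra containing $A$ as a subbialgebra, with
$Q \in A \otimes K$. Put $\rho(\lambda) = (\lambda \otimes \id)(Q)$ for
$\lambda \in A^*$. Then $\Psi(\lambda \otimes r) = \rho(\lambda)\, r$ defines a
bialgebra map $D(A) \to K$ which carries the $R$-matrix of $D(A)$ to $Q$.
\end{lemma}

\begin{proof}
The identities $(\Delta \otimes \id)Q = Q_{13}Q_{23}$,
$(\id \otimes \Delta)Q = Q_{13}Q_{12}$ and
$(\varepsilon \otimes \id)Q = (\id \otimes \varepsilon)Q = 1$ say that
$\rho \colon A^{*\cop} \to K$ is a bialgebra map. So $\Psi$ is a coalgebra map.
Applying $\lambda \otimes \id$ to $\Delta^{\op}(r) Q = Q \Delta(r)$ gives
$$r_1\, \rho\bigl(\lambda(r_2\, -)\bigr) = \rho\bigl(\lambda(-\, r_1)\bigr)\, r_2.$$
Substituting $r_1$ for $r$ and $\lambda(S^{-1}(r_2)\, -)$ for $\lambda$, we get
$r \rho(\lambda) = \rho\bigl(\lambda(S^{-1}(r_3) - r_1)\bigr) r_2$. This is
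relation \eqref{cross}, so $\Psi$ is an algebra map. The last assertion is the
definition of $\rho$.
\end{proof}

\subsection{} It remains to put these statements together.

\begin{proof}[Proof of Theorem \ref{explicit}]
By Proposition \ref{twist}, Lemma \ref{universal} applies to
$(H_{\phi}, R_{\phi})$ and gives a map of quasitriangular bialgebras
$\Psi \colon D(A) \to H_{\phi}$. Let $(\delta_g u_x)^*$ be the dual basis of
$A^*$. By \eqref{R},
$$\Psi\bigl((\delta_g u_x)^* \otimes \delta_h u_y\bigr)
= u_g f_x \delta_h u_y = u_g\, e_{xh}\, u_y.$$
This is a nonzero multiple of $e_a u_{gy}$, with $a = g(xh)g^{-1}$. Since
$\Sigma = FG$ and $\Sigma = GF$ are exact factorizations, each basis element of
$H$ arises from exactly one quadruple $(g, x, h, y)$. Hence $\Psi$ is bijective.
Antipodes need no separate check: they are determined by the rest of the
structure, in the quasi-Hopf case up to the usual equivalence
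\cite[Proposition 1.1]{drinfeld-qh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{equiv}, and part (ii) is contained in Theorem
\ref{explicit}.
\end{proof}

\begin{obs}
The proofs use neither semisimplicity nor division by the order of a group.
Proposition \ref{equiv} and Theorem \ref{explicit} therefore hold for bicrossed
products \eqref{A-prod}--\eqref{A-coprod} over any field.
\end{obs}

\end{document}
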